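\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[The Gauss map of a nearby Lagrangian]{A short proof that the Gauss map of a nearby Lagrangian vanishes on homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid, Courte, Guillermou and Kragh showed that the stable Gauss map of a closed exact Lagrangian submanifold of a cotangent bundle induces zero on homotopy groups. We give a short proof. To a sphere in the base we attach a family of functions parametrised by a disc. It is given by one explicit formula, and its critical points can be computed by hand. This replaces twisted generating functions, their homotopy lifting property and the recognition of tubes. Since the Lagrangian meets a generic fibre in an odd number of points, the result then follows from Adams' theorem on the $J$-homomorphism and Igusa's formula for higher torsion.
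\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Gauss map of a nearby Lagrangian}

Let $M$ be a closed manifold and $L\subset T^*M$ a \emph{nearby Lagrangian}, that is, a closed exact embedded Lagrangian submanifold. Arnold conjectured that a Hamiltonian isotopy carries $L$ to the zero-section. A counterexample in high dimension has recently been announced \cite{OpenAI}, but $L$ does share many invariants with the zero-section. In particular, when $L$ and $M$ are connected, as we assume from now on, Abouzaid and Kragh proved that
\begin{equation}\label{eq:he}
\text{the projection $\pi\colon L\to M$ is a homotopy equivalence}
\end{equation}
(see \cite{Abouzaid,Kragh13}, and \cite{Guillermou} for a proof by sheaves).

This paper concerns the tangent planes of $L$. Embed $M$ in $\R^n$ and identify $T^*M$ with $TM\subset\R^n\times\R^n=\C^n$. For $l=(q,p)\in L$, the subspace
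\[G_l=T_lL\oplus\big(0\times (T_qM)^\perp\big)\subset\C^n\]
is Lagrangian. This defines a map $G\colon L\to\Lambda(n)=U(n)/O(n)$, and its composition with $\Lambda(n)\to U/O$ is the \emph{stable Gauss map}. (Rotating the second summand into the real directions gives the convention of \cite{AK,ACGK}.) Our purpose is to reprove the main theorem of \cite{ACGK}.

\begin{thmintro}[Abouzaid, Courte, Guillermou, Kragh]\label{thm:main}
For every closed manifold $M$ and every closed exact Lagrangian submanifold $L\subset T^*M$, the stable Gauss map $L\to U/O$ is zero on all homotopy groups. In particular it is null-homotopic if $M$ is a homotopy sphere.
\end{thmintro}

On $\pi_1$ this is the vanishing of the Maslov class \cite{Kragh13}. In the degrees where $\pi_k(U/O)$ is finite, it can be deduced from \cite{AK}. Kragh \cite{Kragh18} treated Lagrangians in $T^*S^n$ which agree with the zero-section over some open set, and introduced for this purpose B\"okstedt's theorem \cite{Bokstedt} on Waldhausen's rigid tube map. The only proof of the general case that we know is the original one, on which the later papers \cite{AACK,AIS,CS} rely. It develops twisted generating functions, with their classifying spaces, an existence theorem and a homotopy lifting theorem. It then uses difference functions and the $h$-cobordism theorem to show that certain sublevel sets are tubes, and compares the resulting function space with Waldhausen's tube space. We shall need none of these steps.

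As in \cite{ACGK}, we take as known the equivalence \eqref{eq:he}, the homotopy groups of $BO$, Adams' theorem on the $J$-homomorphism, and one deep theorem about smooth bundles. There it was B\"okstedt's theorem; here it is Igusa's formula for the higher torsion of a Morse bundle. The topological results are stated in Subsection~\ref{sec:inputs}. Apart from \eqref{eq:he}, all the symplectic geometry that we use is proved below.

\subsection{Odd fillings}

A map $S^k\to\Lambda(n)$ is described by a family $(B_\theta)_{\theta\in S^{k-1}}$ of non-degenerate quadratic forms on some $\R^d$, which we call a \emph{clutching family} (Definition~\ref{dfn:clutching}). To contract the map, it suffices to extend $B$ over the disc $D^k$ through non-degenerate forms. We first produce a non-linear extension.

\begin{dfn}\label{dfn:filling}
Let $Z$ be the product of a closed Riemannian manifold and a Euclidean space. A smooth family of functions
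\[F_u(y,v,w)=\tfrac13w^3+a_u(y,v)\,w+b_u(y,v),\qquad u\in D^k,\]
on $Z\times\R^d\times\R$ is an \emph{odd filling} of $B$ if the following hold.
\begin{enumerate}
\item We have $a_u\geq-1$, and the set $K$ of points $(u,y,v,w)$ at which $\del_wF\leq0$ and $|\del_{(y,v)}F|\leq1$ is compact.
\item Zero is a regular value of every $F_u$.
\item For $\theta\in S^{k-1}$ we have $F_\theta(y,v,w)=f(y,w)+B_\theta(v)$, where $f$ is a Morse function, independent of $\theta$, with an odd number of critical points in $\{f<0\}$.
\end{enumerate}
\end{dfn}

Theorem~\ref{thm:main} splits into a symplectic and a topological statement, proved in Sections~\ref{sec:action} and~\ref{sec:obstruction} respectively. Throughout, $k\geq1$.

\begin{thmintro}\label{thm:existence}
The composition of any map $S^k\to L$ with $G$ is freely homotopic to a map which has a clutching family with an odd filling.
\end{thmintro}

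\begin{thmintro}\label{thm:obstruction}
If $B$ has an odd filling, then its negative eigenbundle $E\to S^{k-1}$ has constant rank and is stably trivial.
\end{thmintro}

The filling is the function \eqref{eq:F}. We keep the plan of \cite{ACGK}, which goes back to Guillermou \cite{Guillermou}: generate two copies of $L$ whose actions differ by a small constant, and separate them by a regular level. (The cubic form of this doubling also appears in \cite{Fredrich}.) The proof is shortened by three changes.

First, instead of pushing the copies apart by a contact isotopy, we contract $L$ towards the zero-section until its action varies by less than the gap between them. This only requires adding an explicit sum to the function, which commutes with adding $B_\theta$. The sum is a broken geodesic action as in Chaperon \cite{Chaperon} and Sikorav \cite{Sikorav}, with the weights of a discounted action (see for instance \cite{MS}). That rescaling an embedded exact Lagrangian is a Hamiltonian isotopy is classical, and Nadler and Shende \cite{NS} use contraction by the Liouville flow to construct sheaves.

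Second, we let the generating function depend on the whole broken path, and not only on its endpoint. This removes the need for twisting. It is possible because the gap can be chosen independently of the length of the path, thanks to Lemma~\ref{lem:derivative}.

Third, we never determine the sublevel set $\{f\leq0\}$. Its Euler characteristic is odd, and this is enough both for the $J$-homomorphism and for higher torsion. Higher torsion has been applied to nearby Lagrangians by \'Alvarez-Gavela, Igusa and Sullivan \cite{AIS}, who start from the results of \cite{ACGK} to define new invariants.

We do not reprove the existence theorems of \cite{ACGK} for twisted generating functions, which have other applications.

\section{Quadratic generating forms}\label{sec:forms}

The linear algebra in this section is essentially that of Giroux \cite{Giroux} and Latour \cite{Latour}; compare \cite[Section 2.2]{ACGK}. We include the proofs.

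\subsection{Families of generating forms}

\begin{dfn}
A quadratic form $Q(s,v)$ on $\R^n\times\R^d$ \emph{generates} $P\in\Lambda(n)$ if the map $(s,v)\mapsto(s,\del_sQ)$ is an isomorphism from $\{\del_vQ=0\}$ onto $P$. We call $v$ the \emph{auxiliary variable}.
\end{dfn}

A form generates some Lagrangian subspace exactly when its kernel meets $0\times\R^d$ trivially. Indeed, this condition says that the map above is injective on $\{\del_vQ=0\}$. By transposition it also says that this space has dimension $n$, and the image is always isotropic.

\begin{lem}\label{lem:derivative}
Let $Q_t$ be a smooth path of forms generating subspaces $P_t$, and let $\Pi_t$ be the orthogonal projection onto $P_t$. If $\del_vQ_0(s,v)=0$ and $\nu=(s,\del_sQ_0(s,v))$, then the derivatives at $t=0$ satisfy
\[|\dot Q(s,v)|\leq\|\dot\Pi\|\,|\nu|^2 .\]
\end{lem}
\begin{proof}
Write $\Pi_t\nu=(s_t,r_t)$, and let $(s_t,v_t)$ be the corresponding point of $\{\del_vQ_t=0\}$. Euler's identity gives $Q_t(s_t,v_t)=\frac12s_t\cdot r_t$. Differentiating, we find $\dot Q(s,v)=\frac12(s\cdot\dot r-r_0\cdot\dot s)$, and $(\dot s,\dot r)=\dot\Pi\nu$.
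\end{proof}

\begin{lem}\label{lem:transport}
Let $\mathcal C$ be a compact subset of a manifold $Y$, and let $P,P'\colon Y\to\Lambda(n)$ be smooth maps which are homotopic near $\mathcal C$. There is a smooth family of quadratic forms $(T_c)_{c\in Y}$ with the following property for all $c$ near $\mathcal C$. Whenever $Q$ generates $P(c)$, the form
\[T_c(s,s',v')+Q(s',v),\]
with auxiliary variable $(s',v',v)$, generates $P'(c)$.
\end{lem}
\begin{proof}
Let $A$ be a linear symplectic map close to the identity. Its graph $\{(s,r)=A(s',r')\}$ is parametrised by $(s,r')$, and $r\cdot ds+s'\cdot dr'$ is closed on it. So the graph is given by $r=\del_sS$, $s'=\del_{r'}S$, for a quadratic form $S(s,r')$ depending smoothly on $A$. If $Q$ generates a subspace $P_0$, then
\[S(s,r')-s'\cdot r'+Q(s',v)\]
generates $A(P_0)$, since its derivatives in the auxiliary variable $(s',r',v)$ vanish exactly when $r'=\del_{s'}Q$, $s'=\del_{r'}S$ and $\del_vQ=0$.

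Now lift a smooth homotopy from $P$ to $P'$ to the group $U(n)$, which acts transitively on $\Lambda(n)$, and subdivide it. Near $\mathcal C$ we obtain $P'=A_m\cdots A_1P$, with smooth maps $A_i$ close to the identity. Apply the construction above $m$ times, and extend the resulting family $T$ to $Y$ with a cut-off function.
\end{proof}

\subsection{Clutching families}

We view a based map $S^k\to\Lambda(n)$ as a map $\gamma\colon D^k\to\Lambda(n)$ equal to $\R^n\times0$ on the boundary.

\begin{dfn}\label{dfn:clutching}
A family $(B_\theta)_{\theta\in S^{k-1}}$ of non-degenerate quadratic forms is a \emph{clutching family} for $\gamma$ if there is a smooth family of forms $(\Gamma_u)_{u\in D^k}$ such that $\Gamma_u$ generates $\gamma(u)$, and $\Gamma_\theta(s,v)=B_\theta(v)$ for $\theta\in S^{k-1}$.
\end{dfn}

\begin{lem}\label{lem:clutching}
Every smooth $\gamma$ has a clutching family. If $n>k$ and the negative eigenbundle of some clutching family has constant rank and is stably trivial, then $\gamma$ is null-homotopic.
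\end{lem}
\begin{proof}
The zero form on $\R^n$ generates $\R^n\times0$ and $D^k$ is contractible, so Lemma~\ref{lem:transport} gives forms $\Gamma_u$ generating $\gamma(u)$. For $\theta\in S^{k-1}$, the space $\{\del_v\Gamma_\theta=0\}$ is a graph $\{v=A_\theta s\}$ on which $\del_s\Gamma_\theta$ also vanishes. It is therefore the kernel of $\Gamma_\theta$. Extend the linear maps $A_\theta$ smoothly over $D^k$, and replace $\Gamma_u$ by $\Gamma_u(s,v+A_us)$. This proves the first claim.

For the second, add to all $\Gamma_u$ a constant non-degenerate form in new auxiliary variables, with large index and coindex. The non-degenerate forms of a given index deformation retract onto a Grassmannian, so $B$ now extends over a second disc through non-degenerate forms. As forms in $(s,v)$, these all generate $\R^n\times0$. Hence, up to homotopy, $\gamma\colon S^k\to\Lambda(n)$ factors through the space of all generating forms on $\R^n\times\R^d$. The complement of this space in the vector space of quadratic forms is a union, indexed by $\R P^{d-1}$, of linear subspaces of codimension $n+d$. It has codimension at least $n+1>k+1$, so a generic $(k+1)$-disc avoids it.
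\end{proof}

\section{Doubling and the discounted action}\label{sec:action}

We write points of $L$ as $l=(q,p)$, and fix $z\colon L\to\R$ with $dz=p\cdot dq$. The letter $C$ denotes constants which depend only on $M\subset\R^n$, on $L$, and on the maps $e$ and $H$ chosen next.

\subsection{Contracting the Lagrangian}

Fix $\delta\in(0,1)$ such that the nearest point projection to $M$ is smooth on the $2\delta$-neighbourhood of $M$. Two maps to $M$ at distance less than $2\delta$ are then homotopic. Let $\beta\colon\R^n\to\R^n$ be smooth and compactly supported, with $|\beta|\leq\delta/2$ and $\beta(\xi)=\xi$ near $0$. For $x\in M$ and $\xi\in\R^n$, let $e(x,\xi)\in M$ be the projection of $x+\beta(\xi)$. The derivatives of $e$ are bounded, $|e(x,\xi)-x|\leq\delta$, $e(x,0)=x$, and $\del_\xi e(x,0)$ is the orthogonal projection onto $T_xM$.

Because $L$ is embedded, there is a compactly supported smooth function $H(x,\eta)$ on $\R^n\times\R^n$ such that
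\begin{equation}\label{eq:H}
H=z(l),\qquad\del_xH=p,\qquad\del_\eta H=0\qquad\text{at every }l=(q,p)\in L.
\end{equation}
Near $L$ one can take $H(x,\eta)=z(l)+p\cdot(x-q)$, where $l$ is the point of $L$ nearest to $(x,\eta)$.

The next lemma, with $\rho=0$, expresses that one discrete step of the Hamiltonian flow of $H$ moves $L$ only along the fibres.

\begin{lem}\label{lem:step}
There is $\epsilon\in(0,1)$ with the following property. Let $(q,p)\in L$, $x\in M$ and $\xi,\eta\in\R^n$ satisfy the equations
\[e(x,\xi)=q,\qquad\eta=\del_\xi e(x,\xi)^Tp,\qquad\xi=-\epsilon\,\del_\eta H(x,\eta)\]
up to errors of norm at most $\rho\geq0$. Then $|\xi|+|x-q|+|\eta-p|\leq C\rho$.
\end{lem}
\begin{proof}
As $e(x,0)=x$ and $\del_\xi e(q,0)^Tp=p$, the first two equations give $|x-q|+|\eta-p|\leq C(|\xi|+\rho)$. As $\del_\eta H$ is Lipschitz and vanishes at $(q,p)$, the third gives $|\xi|\leq\rho+C\epsilon(|\xi|+\rho)$. Choose $\epsilon$ with $C\epsilon\leq\frac12$.
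\end{proof}

We fix this $\epsilon$ and put $\lambda=1-\epsilon$.

\subsection{The family of functions}

Let $x_*$ be a regular value of $\pi$. By \eqref{eq:he}, the set $\pi^{-1}(x_*)$ has odd cardinality, and $G$ is homotopic to $h\circ\pi$ for some smooth map $h\colon M\to\Lambda(n)$. We may assume that $h(x_*)=\R^n\times0$. Given a map $S^k\to L$, represent its projection to $M$ by a smooth map $\sigma\colon(D^k,S^{k-1})\to(M,x_*)$. Let $B$ be a clutching family for $h\circ\sigma$, with forms $\Gamma_u$ as in Definition~\ref{dfn:clutching}. We construct an odd filling of $B$. It depends on a number $\kappa\in(0,\delta]$ and an integer $N$, to be chosen in this order.

Let $\mathcal C\subset M^{N+1}\times L$ be the compact set of \emph{chains} $c=(x_N,\dots,x_0,l)$ for which consecutive terms of $x_N,\dots,x_0,q$ are at distance at most $\delta$. Near $\mathcal C$, the maps $c\mapsto x_N$ and $c\mapsto q$ are homotopic, hence so are $c\mapsto h(x_N)$ and $c\mapsto G_l$. Apply Lemma~\ref{lem:transport} to the last two maps, and set
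\begin{equation}\label{eq:Q}
Q(s,V)=T_c(s,s',v')+\Gamma_u(s',v),\qquad V=(s',v',v).
\end{equation}
This form depends on $u$ and $c$. It generates $G_l$ whenever $x_N=\sigma(u)$ and $c$ is near $\mathcal C$.

The variables of $F_u$ are $l\in L$, $s\in\R^n$, $V$, $w\in\R$, and $\xi_i,\eta_i\in\R^n$ for $1\leq i\leq N$. They determine $c$ and a vector $\mu\in\R^{2n}$ by
\[x_N=\sigma(u),\qquad x_{i-1}=e(x_i,\xi_i),\qquad\mu=(s,\,q-x_0).\]
We define
\begin{equation}\label{eq:F}
\begin{split}
F_u={}&z(l)+(p+s)\cdot(x_0-q)+Q(s,V)\\
&+\tfrac13w^3+(|\mu|^2-\kappa^2)\,w\\
&-\sum_{i=1}^N\lambda^{i-1}\big(\xi_i\cdot\eta_i+\epsilon H(x_i,\eta_i)\big).
\end{split}
\end{equation}
Informally, the first line generates $L$ where $\mu$ is small, the second doubles $L$ and discards everything else, and the third contracts $L$ to $\lambda^NL$.

\subsection{Proof of Theorem~\ref{thm:existence}}

Using $dz=p\cdot dq$, we compute
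\begin{equation}\label{eq:local}
\begin{aligned}
\del_wF&=w^2+|\mu|^2-\kappa^2,\\
\del_VF&=\del_VQ,\\
\del_sF&=x_0-q+\del_sQ+2ws,\\
\del_lF(g)&=-\mu\cdot g+2w(q-x_0)\cdot d\pi(g)+\del_lQ(g)\qquad(g\in T_lL).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 1: the choice of $\kappa$.}
We claim that if $\kappa$ is small, independently of $N$, then the derivatives \eqref{eq:local} vanish exactly when
\begin{equation}\label{eq:sol}
\mu=0,\qquad V=0,\qquad w=\pm\kappa.
\end{equation}
They clearly vanish at such points. Conversely, suppose that they vanish. The first equation gives $|w|,|\mu|\leq\kappa\leq\delta$. So $c\in\mathcal C$, and $Q$ generates $G_l$ for all nearby chains. The next two equations give
\begin{equation}\label{eq:near}
\nu:=(s,\del_sQ)\in G_l,\qquad|\mu-\nu|\leq2\kappa|\mu|.
\end{equation}
By Lemma~\ref{lem:derivative} we have $|\del_lQ|\leq C|\nu|^2\leq C\kappa|\mu|$. The constant here depends only on the map $G$, and not on $Q$ or $N$. The last equation therefore gives
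\begin{equation}\label{eq:perp}
|\mu\cdot g|\leq C\kappa|\mu|\,|g|
\end{equation}
for $g\in T_lL$. This also holds for $g\in0\times(T_qM)^\perp$, since the component of $q-x_0$ normal to $M$ at $q$ has norm at most $C|q-x_0|^2$. By compactness of $L$, it holds for all $g\in G_l$. Thus $\mu$ is almost contained in $G_l$ and almost orthogonal to it: \eqref{eq:near} and \eqref{eq:perp} give $|\mu|\leq(C+2)\kappa|\mu|$. Fix $\kappa$ with $(C+2)\kappa<1$. Then $\mu=\nu=0$, and $V=0$ because $Q$ is a generating form.

\medskip\noindent\emph{Step 2: the critical points and the choice of $N$.}
Consider a point satisfying \eqref{eq:sol}. Since $(s,V)=0$, the derivatives of $Q$ with respect to $c$ vanish there. Let $p_i\in T_{x_i}M$ be the gradient of \eqref{eq:F} when $x_i$ is varied freely, $x_{i-1},\dots,x_0$ follow it, and everything else is fixed. The chain rule gives $p_0=p$ and
\begin{equation}\label{eq:chain}
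\begin{aligned}
p_i&=\del_xe(x_i,\xi_i)^Tp_{i-1}-\lambda^{i-1}\epsilon\,\del_xH(x_i,\eta_i),\\
\del_{\xi_i}F&=\del_\xi e(x_i,\xi_i)^Tp_{i-1}-\lambda^{i-1}\eta_i,\\
\del_{\eta_i}F&=-\lambda^{i-1}\big(\xi_i+\epsilon\,\del_\eta H(x_i,\eta_i)\big),
\end{aligned}
\end{equation}
where $\del_x$ is taken along $M$. Suppose that $x_{i-1}=q$ and $p_{i-1}=\lambda^{i-1}p$, as is the case for $i=1$. By Lemma~\ref{lem:step} and \eqref{eq:H}, the last two lines vanish if and only if $\xi_i=0$ and $\eta_i=p$. In that case $x_i=q$, and the first line gives $p_i=\lambda^ip$.

By induction, the critical points of $F_u$ are given by \eqref{eq:sol} together with $\xi_i=0$ and $\eta_i=p$ for all $i$. So there are two of them for each $l\in\pi^{-1}(\sigma(u))$, with critical values
\[z(l)\Big(1-\epsilon\sum_{i=1}^N\lambda^{i-1}\Big)\mp\tfrac23\kappa^3=\lambda^Nz(l)\mp\tfrac23\kappa^3.\]
Fix $N$ with $\lambda^N\max|z|<\frac23\kappa^3$. Then condition (2) of Definition~\ref{dfn:filling} holds, and the critical points in $\{F_u<0\}$ correspond bijectively to $\pi^{-1}(\sigma(u))$.

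\medskip\noindent\emph{Step 3: the boundary.}
For $\theta\in S^{k-1}$ we have $\sigma(\theta)=x_*$ and $\Gamma_\theta=B_\theta(v)$. By \eqref{eq:Q} and \eqref{eq:F}, we get $F_\theta=f+B_\theta(v)$, with $f$ independent of $\theta$ and $v$. By Step~2, $f$ has an odd number of critical points in $\{f<0\}$. For condition (3) it remains to see that $F_\theta$ is Morse.

Take a path which passes through a critical point at $t=0$ and is tangent there to the kernel of the Hessian. Dots denote derivatives at $t=0$. Along the path $dF_\theta=O(t^2)$. The derivatives of $Q$ with respect to $c$ are also $O(t^2)$, as they are quadratic in $(s,V)$. Differentiating \eqref{eq:local}, and using $\dot q-\dot x_0\in T_qM$, we find that $\dot w=0$, that $\del_VQ(\dot s,\dot V)=0$, and that $\dot\mu$ and $\dot\nu=(\dot s,\del_sQ(\dot s,\dot V))$ satisfy \eqref{eq:near} and \eqref{eq:perp}. Hence $\dot\mu=0$ and $\dot V=0$, as in Step~1.

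It follows that the equations $x_0=q$, $p_0=p$ and \eqref{eq:chain} hold up to $O(t^2)$. The induction of Step~2, now with $\rho=O(t^2)$ in Lemma~\ref{lem:step}, gives $\dot\xi_i=0$, $\dot\eta_i=\dot p$ and $\dot x_i=\dot q$ for all $i$. But $x_N=x_*$ is fixed, so $\dot q=0$. Since $x_*$ is a regular value of $\pi$, we get $\dot l=0$. The path therefore has zero velocity, and the Hessian is non-degenerate.

\medskip\noindent\emph{Step 4: compactness.}
The coefficient $a_u=|\mu|^2-\kappa^2$ is at least $-1$. The set $K$ of condition (1) is closed, and we bound the variables on it in turn. From $\del_wF\leq0$ we get $|w|,|\mu|\leq\kappa$, so $c\in\mathcal C$. By \eqref{eq:local}, $(s,\del_sQ,\del_VQ)$ is then bounded. This is an injective linear function of $(s,V)$, depending continuously on $(u,c)$ in the compact set $\{c\in\mathcal C,\ x_N=\sigma(u)\}$. So $V$ is bounded. Finally, the derivatives of $e$ and $H$ are bounded, and so now are those of $Q$ with respect to $c$. Hence $\del_{\eta_i}F+\lambda^{i-1}\xi_i$ and $\del_{\xi_i}F+\lambda^{i-1}\eta_i$ are bounded on $K$, which bounds $\xi_i$ and $\eta_i$.

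Thus $F$ is an odd filling of $B$, with $y=(l,s,s',v',\xi,\eta)$. \qed

\section{Obstructions to odd fillings}\label{sec:obstruction}

\subsection{The theorems of Bott, Adams and Igusa}\label{sec:inputs}

Let $E$ be a real vector bundle of rank $r$ over $S^i$, with $i\geq1$. Its Thom space has the form $\Th(E)=S^r\cup_\alpha D^{r+i}$. If $i\geq2$, the class $\alpha$ is, up to sign, the image of the clutching map of $E$ under the $J$-homomorphism. If $i=1$ and $E$ is not orientable, $\alpha$ has degree $\pm2$. We write $\ch_{2j}$ for the part of degree $4j$ of the Chern character.

\begin{thm}[{Bott \cite{Bott}, Adams \cite[Theorems 1.1 and 1.3]{Adams}}]\label{thm:adams}
Suppose that $E$ is not stably trivial. Then one of the following holds:
\begin{itemize}
\item $i\equiv1,2\pmod 8$, and no odd multiple of $\alpha$ is stably null-homotopic;
\item $i=4j$, and $\ch_{2j}(E\otimes\C)\neq0$ in $H^{4j}(S^{4j};\R)$.
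\end{itemize}
\end{thm}

Indeed, $\pi_iBO$ is $\Z/2$ in the first case, $\Z$ in the second, and zero otherwise. The $J$-homomorphism is injective on the groups $\Z/2$ with $i\geq2$, and the Chern character is injective on the groups $\Z$.

\begin{thm}[{Igusa \cite{IgusaBook,Igusa}}]\label{thm:igusa}
Let $j\geq1$, and let $W\to S^{4j}$ be a smooth bundle of compact orientable cobordisms from $\del_0W$ to $\del_1W$. Its higher Franz--Reidemeister torsion $\tau(W,\del_0W)\in H^{4j}(S^{4j};\R)$ vanishes if the bundle is trivial. Suppose that $W$ carries a fibrewise Morse function with distinct critical values, having $\del_0W$ and $\del_1W$ as its regular bottom and top levels. If $E_1,\dots,E_m$ are the negative eigenbundles along the sections of critical points, then
\[\tau(W,\del_0W)=\tfrac12(-1)^j\zeta(2j+1)\sum_{i=1}^m(-1)^{\rk E_i}\ch_{2j}(E_i\otimes\C).\]
\end{thm}

This is the formula for Morse bundles in \cite[Section 6.2]{Igusa}, with the constants given in \cite[Section 3]{Igusa} (we use the numbering of the arXiv version). The unipotence hypothesis made there is automatic over a simply connected base.

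\subsection{Proof of Theorem~\ref{thm:obstruction}}

Let $F$ be an odd filling of $B$. Let $\chi$ be the number of critical points of $f$ in $\{f<0\}$, counted with the sign $(-1)^{\mathrm{index}}$. It is odd. All critical points of the $F_u$ lie in $K$, so we can choose $R>0$ with all critical values above $-R$. Put $D_\theta=\{v\in E_\theta:B_\theta(v)\geq-R\}$.

\medskip\noindent\emph{Step 1: cutting off.}
Choose smooth proper functions $\omega_1\geq0$ on $Z$ and $\omega_2\geq0$ on $\R^d$, with $|d\omega_i|\leq\frac12$, which vanish near the projections of $K$. We also require $\omega_2=0$ on every $D_\theta$. At a critical point of $F_u+w(\omega_1+\omega_2)$ we have $w^2+a_u+\omega_1+\omega_2=0$. Hence $\del_wF_u\leq0$ and $|w|\leq1$, and then $|\del_{(y,v)}F_u|\leq1$. Such a point therefore lies in $K$.

So we may replace $F_u$ by $F_u+w(\omega_1+\omega_2)$, and $f$ by $f+w\omega_1$, without changing the critical points. The equation $F_\theta=f+B_\theta$ still holds near these points, and wherever $v\in D_\theta$. Now $\del_wF_u\geq1$ for $(y,v)$ outside a compact set, and $F_u$ is proper over that set; the same goes for $f$. Morse theory and Ehresmann's theorem then apply as they do for proper functions, because outside that set the vector fields involved can be taken to be multiples of $\del_w$.

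\medskip\noindent\emph{Step 2: the Thom space.}
Consider the pointed spaces
\[X=\{f\leq0\}/\{f\leq-R\},\qquad Y_u=\{F_u\leq0\}/\{F_u\leq-R\},\]
and the quotient $Y=\{F\leq0\}/\{F\leq-R\}$ formed over the whole of $D^k$. Up to homotopy, $X$ is a finite complex of reduced Euler characteristic $\chi$. Since $0$ and $-R$ are regular values for all $u$, each inclusion $Y_u\to Y$ is a homotopy equivalence. The inclusions $\{f\leq0\}\times D_\theta\subset\{F_\theta\leq0\}$ induce a map
\[X\wedge\Th(E)\to Y.\]

On each fibre, the map $X\wedge(D_\theta/\del D_\theta)\to Y_\theta$ is a homology isomorphism. To see this, filter the two sides by the sublevel sets of $f$ and $F_\theta$. The map respects these filtrations because $B_\theta\leq0$ on $D_\theta$. The relative homology across a critical value has the descending discs as a basis, and the product of a descending disc of $f$ with $D_\theta$ is a descending disc of $F_\theta$. The claim follows from the five lemma.

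The reduced homology of $X$ is non-zero and bounded, so the rank of $E_\theta$ is determined by the homology of $Y$. It is therefore a constant $r$. This settles the case $k=1$.

For $k\geq2$ we use a variant of the coreduction argument of \cite{AK}. Write $\Th(E)=S^r\cup_\alpha D^{r+k-1}$. The map $X\wedge S^r\to Y$ is a stable equivalence which extends over $X\wedge\Th(E)$, so $\id_X\wedge\alpha$ is stably null-homotopic. If $X^\vee$ is the Spanier--Whitehead dual of $X$, the duality maps $S^0\to X^\vee\wedge X\to S^0$ compose to a stable map of degree $\chi$ (see \cite{DP}). Hence $\chi\alpha$ factors through $\id_{X^\vee}\wedge\id_X\wedge\alpha$, and is stably null-homotopic. Since $\chi$ is odd, this excludes the first case of Theorem~\ref{thm:adams}.

\medskip\noindent\emph{Step 3: higher torsion.}
Suppose that $k-1=4j>0$, and write $Z\times\R^d=Z_0\times\R^m$ with $Z_0$ closed. We may assume that $Z_0$ is orientable, at the cost of doubling $\chi$. In the region where $a_u\geq1$, modify $a_u$ and $b_u$, keeping $a_u\geq1$, so that $a_u=1$ and $b_u=0$ near infinity. This creates no critical points, and $F_u$ now extends to a proper function on $Z_0\times S^m\times\R$.

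The compact cobordisms $F_u^{-1}[-R,0]$ form a smooth bundle over $D^k$, so its restriction $W$ to $S^{4j}$ is trivial. The functions $F_\theta$ form a fibrewise Morse function on $W$. Adding small constants near the critical points makes the critical values distinct. Along the section given by a critical point of $f$ of index $i$, the negative eigenbundle is $\R^i\oplus E$. Theorem~\ref{thm:igusa} gives
\[0=\tau(W,\del_0W)=\pm\tfrac12\,\zeta(2j+1)\,\chi\,\ch_{2j}(E\otimes\C).\]
Since $\chi\neq0$, this excludes the second case of Theorem~\ref{thm:adams}. Hence $E$ is stably trivial. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may treat each component of $L$ separately, and there is nothing to prove on $\pi_0$ since $U/O$ is connected. Given a map $S^k\to L$ with $k\geq1$, embed $M$ in $\R^n$ with $n>k$. By Theorem~\ref{thm:existence}, the composition $S^k\to L\to\Lambda(n)$ has, up to homotopy, a clutching family with an odd filling. By Theorem~\ref{thm:obstruction} and Lemma~\ref{lem:clutching}, this composition is null-homotopic. Finally, if $M$ is a homotopy sphere then so is $L$, by \eqref{eq:he}, and the last assertion follows. \qed

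\end{document}
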